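# Spanning surfaces and alternating surgeries

Claude

*Autonomous unpublished manuscript*

## Abstract

McCoy asked whether every knot with an alternating surgery comes from an almost-alternating diagram of the unknot. We do not answer this question, and our results fall well short of a classification. We prove that two kinds of minimal surface are positioned relative to the surgery as a positive answer would suggest.

First, let $K\subseteq S^3$ have genus $g$, and let $p$ be even with $|p|>4g-2$. Then the least genus of a non-orientable surface in $S^3_{p/q}(K)$ is realized by a surface meeting the dual knot once. This covers every non-integer L-space surgery of even order.

Second, the core arc of any rational tangle replacement which unknots a non-split alternating link misses the interior of a taut Seifert surface. If the replacement has distance at least two, the arc lies on a taut Seifert surface.

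## 1. Introduction

A natural way to compare two knots with a common Dehn surgery is to take a surface of minimal complexity in the surgered manifold and ask whether it is visible in both knot exteriors. We apply this idea to *alternating surgeries*, which are those yielding the double branched cover $\Sigma(L)$ of a non-split alternating link $L$.

Let $\mathcal D$ be the set of knots obtained by the Montesinos trick from the non-alternating crossing in an almost-alternating diagram of the unknot. McCoy [Mc] proved that a knot with a non-integer alternating surgery shares that surgery, and its Alexander polynomial, with a knot in $\mathcal D$. He asked whether every knot with an alternating surgery lies in $\mathcal D$. For integer slopes the answer is negative [BL]. For non-integer slopes a positive answer is conjectured by Baker, Kegel and McCoy [BKM], who show that a knot outside $\mathcal D$ has only finitely many alternating surgeries.

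We prove neither this conjecture nor its diagrammatic special case, that every unknotting arc of an alternating knot is a crossing arc. The theorems below give geometric restrictions on possible counterexamples.

### 1.1 Non-orientable surfaces

For a compact surface $N$, write $b(N)=\dim H_1(N;\mathbb Z/2)$. A *rational Seifert surface of degree $p>0$* for a knot $K$ is a connected oriented surface, properly embedded in the exterior of $K$, whose boundary consists of coherently oriented curves crossing a meridian $p$ times in total.

**Theorem 1.1.** *Let $K$ be a knot in a closed oriented 3-manifold $Y$, with a rational Seifert surface $F$ of degree $p>-2\chi(F)$. Let $N\subseteq Y$ be a closed embedded surface whose mod 2 intersection number with $K$ is one. Then there is a closed embedded surface $N'$, homologous to $N$ mod 2, which meets $K$ transversely in one point and satisfies $b(N')\le b(N)$.*

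Suppose that $\kappa\subseteq S^3$ is a knot and that $p$ is even. We use two invariants.

- $h(S^3_{p/q}(\kappa))$ is the least value of $b(N)$ over closed embedded surfaces representing the non-zero mod 2 class.
- $\gamma_{p/q}(\kappa)$ is the least value of $b(S)$ over connected surfaces $S$ properly embedded in the exterior of $\kappa$, with boundary a single curve of slope $p/q$.

**Corollary 1.2.** *If $p\ne0$ is even and $|p|>4g(\kappa)-2$, then*
$$h(S^3_{p/q}(\kappa))=\gamma_{p/q}(\kappa).$$
*In particular, this holds for every non-integer L-space surgery with $p$ even.*

For alternating surgeries, this gives a non-orientable counterpart to the equality of genera in McCoy's theorem.

**Corollary 1.3.** *Suppose that $S^3_{p/q}(\kappa)\cong\Sigma(L)$, where $L$ is a non-split alternating link with $c$ crossings, $p$ is even and $q\ge2$. Let $\kappa'\in\mathcal D$ have the same $p/q$-surgery. Then*
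$$\gamma_{p/q}(\kappa)=\gamma_{p/q}(\kappa')\le \frac c2,$$
*and $\kappa$ bounds a surface $S\subseteq S^3$ with $b(S)\le(c+q-1)/2$.*

### 1.2 Unknotting tangles

Let $B$ be a ball meeting a link $L$ in a rational tangle. We may regard $B$ as a neighbourhood of an arc $a$ joining the two strands, called the *core arc*. A Seifert surface is *taut* if it has maximal Euler characteristic among Seifert surfaces without closed components.

**Theorem 1.4.** *Let $L$ be a non-split alternating link with any orientation. Suppose that a rational tangle replacement with core arc $a$ converts $L$ to the unknot.*

1. *After an isotopy of $a$, there is a taut Seifert surface for $L$ whose interior is disjoint from $a$.*
2. *If the replacement has distance at least two, then $a$ lies on a taut Seifert surface for $L$.*

Part (1) includes band surgeries which do not respect the orientation. For special alternating links, every minimal genus Seifert surface is a checkerboard surface of an alternating diagram [Gr]. For these links, Theorem 1.4 therefore holds with a checkerboard surface.

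### 1.3 Earlier work

The orientable model for Theorem 1.1 is the theory of the Thurston norm under Dehn filling, developed by Gabai [Ga] and Scharlemann [Sc]; see also Baker and Taylor [BT]. Baker [Ba] used Scharlemann cycles on rational Seifert surfaces to study knots in lens spaces, under the same numerical condition as in Corollary 1.2. Calegari and Gordon [CG] studied knots of small rational genus in general 3-manifolds.

The counting argument in Lemma 2.1 is adapted from the order arguments of Duncan and Howie [DH] and Chen [Ch] for commutator length in free products. The modification in Lemma 2.2 is the standard use of a Scharlemann cycle.

For crossing changes, Theorem 1.4 follows from work of Scharlemann and Thompson [ST], without any hypothesis on $L$. For coherent bands, it is closely related to the theorem of Hirasawa and Shimokawa [HS] quoted in Section 4.

## 2. Scharlemann cycles

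Let $F$ be a compact oriented surface without closed components. Consider a finite collection of disjoint properly embedded arcs, called *edges*, which meets every component of $\partial F$. The edges cut $F$ into *faces* and cut $\partial F$ into *corners*.

**Lemma 2.1.** *Suppose that the corners are labelled by $\mathbb Z/2t$ so that:*

1. *the label increases by one whenever we pass the end of an edge in the direction of $\partial F$;*
2. *each label occurs $p$ times;*
3. *all corners of any one face have labels of the same parity.*

*Then at least $p+\chi(F)$ faces are disks whose corners all have the same label.*

We call such a face a *Scharlemann cycle*. A disk with only one corner is allowed.

*Proof.* Represent the labels by $0,\dots,2t-1$. Give an end of an edge the label $i$ if it separates a corner labelled $i-1$ from one labelled $i$.

As we follow the oriented boundary of a face, each edge takes us from one corner to the next. An edge with ends labelled $i$ and $j$ contributes one step on each of its sides:
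$$i-1\longrightarrow j\qquad\text{and}\qquad j-1\longrightarrow i.$$
By (3), $i$ and $j$ have opposite parity, so $i\ne j$. Call a step an *ascent* if it strictly increases the chosen representative.

If $i,j\ne0$, then exactly one of the two steps is an ascent. If $i=0$, the steps are $2t-1\to j$ and $j-1\to0$, and neither is an ascent. Exactly $p$ edges have an end labelled $0$. So if there are $E$ edges, there are $E-p$ ascents.

A disk face which is not a Scharlemann cycle has a non-constant cyclic sequence of labels, and hence contains an ascent. A face which is not a disk has non-positive Euler characteristic. If there are $s$ Scharlemann cycles, it follows that
$$\chi(F)=\sum_f\chi(f)-E\le s+(E-p)-E=s-p.\qquad\square$$

**Lemma 2.2.** *Let $N$ be a surface in an oriented 3-manifold, and let $N_1$ be obtained from $N$ by removing two disks and attaching a tube. Let $f$ be an embedded disk meeting $N_1$ exactly in $\partial f$. Suppose that $\partial f$ meets the tube in a non-empty collection of spanning arcs, all traversed in the same direction. Then the surface $N_2$ obtained by compressing $N_1$ along $f$ has the same Euler characteristic and the same number of components as $N$.*

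*Proof.* Between successive passes over the tube, $\partial f$ runs in $N$ from one foot of the tube to the other. So both feet lie on one component of $N$.

An orientation of $f$ co-orients $\partial f$ in $N_1$. Since all passes have the same direction, a meridian of the tube crosses $\partial f$ always with the same sign. Thus $\partial f$ is non-separating. Finally, tubing lowers $\chi$ by two and compressing raises it by two. $\square$

## 3. Non-orientable surfaces

When $N$ is one-sided, an arc of $F\cap N$ may have both ends at the same point of $K\cap N$. The count in Lemma 2.1 then fails on $F$. We restore it by passing to a double cover, which accounts for the factor of two in Theorem 1.1.

*Proof of Theorem 1.1.* Among closed surfaces homologous to $N$ mod 2 and with no larger value of $b$, choose one meeting $K$ transversely in the least number $t$ of points. Continue to call it $N$. The number $t$ is odd. Suppose that $t\ge3$.

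Arrange that $N$ meets a neighbourhood of $K$ in meridian disks, that $\partial F$ is transverse to the meridians, and that $F$ is transverse to $N$. Subject to all these conditions, choose $N$ to minimize the number of closed curves in $F\cap N$.

None of these curves bounds a disk in $F$. Otherwise, compressing $N$ along an innermost such disk would remove a curve without changing $t$ or the homology class, and without increasing $b$. Take the arcs of $F\cap N$ as edges.

Let $\widetilde Y\to Y$ be the double cover determined by mod 2 intersection with $N$. The preimage of $Y\setminus N$ consists of two copies of $Y\setminus N$, and crossing the preimage of $N$ takes us from one copy to the other.

As $t$ is odd, the preimage $\widetilde K$ of $K$ is connected. It is divided into $2t$ segments, which lie alternately in the two copies. Label them consecutively by $\mathbb Z/2t$.

The preimage $\widetilde F$ of $F$ has Euler characteristic $2\chi(F)$, and its boundary runs $p$ times along $\widetilde K$. Label each corner of $\widetilde F$ by the segment along which it runs. Near the boundary of a face we remain in one copy of $Y\setminus N$, so consecutive corners have labels of the same parity. This is the only use made of condition (3) in the proof of Lemma 2.1. That proof therefore gives at least
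$$p+2\chi(F)>0$$
Scharlemann cycles in $\widetilde F$.

Such a disk projects homeomorphically to a face $f$ of $F$. Its interior is disjoint from $N$, since no closed curve of $F\cap N$ bounds a disk in $F$. All its corners run in the same direction along a single segment $\sigma$ of $K\setminus N$. Since $t\ge3$, the ends of $\sigma$ are distinct.

Tube $N$ along $\sigma$ and compress along $f$. The result is homologous to $N$ mod 2, and by Lemma 2.2 it has the same value of $b$. It meets $K$ in $t-2$ points, contradicting the choice of $N$. $\square$

*Proof of Corollary 1.2.* Let $K$ be the dual knot in $Y=S^3_{p/q}(\kappa)$. Capping a surface with one boundary curve of slope $p/q$ gives a closed surface which meets $K$ once and has the same value of $b$. Hence $h(Y)\le\gamma_{p/q}(\kappa)$.

Conversely, $K$ generates $H_1(Y)$, so the non-zero class in $H_2(Y;\mathbb Z/2)$ has odd intersection number with $K$. A minimal genus Seifert surface for $\kappa$ is a rational Seifert surface for $K$, of degree $|p|$ and Euler characteristic $1-2g(\kappa)$. By Theorem 1.1, a surface realizing $h(Y)$ can be chosen to meet $K$ once. Puncturing the component which meets $K$ shows that $\gamma_{p/q}(\kappa)\le h(Y)$.

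For the last statement, an L-space slope on a non-trivial knot satisfies $|p/q|\ge2g(\kappa)-1$ [OS]. If $q\ge2$ the inequality is strict, and so $|p|>4g(\kappa)-2$. For the unknot this condition is automatic. $\square$

*Proof of Corollary 1.3.* The manifold $\Sigma(L)$ is an L-space [OS2]. By Corollary 1.2, both $\gamma_{p/q}(\kappa)$ and $\gamma_{p/q}(\kappa')$ equal $h(\Sigma(L))$.

Since $H_1(\Sigma(L);\mathbb Z/2)$ has dimension one, $L$ has two components $L_1$ and $L_2$. In a diagram with $c$ crossings, let $c_i$ count the self-crossings of $L_i$, and let $c_{12}$ count the remaining crossings. Assume that $c_1\le c_2$.

One checkerboard surface $S_1$ for the diagram of $L_1$ has $b(S_1)\le c_1/2$. We may keep $L_2$ above $S_1$ except where it passes under $L_1$, or below $S_1$ except where it passes over $L_1$. For one of these choices, $L_2$ meets $S_1$ in $k\le c_{12}/2$ points.

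The preimage $N$ of $S_1$ in $\Sigma(L)$ is a closed connected surface with $\chi(N)=2\chi(S_1)-k$. It is non-zero in mod 2 homology, because a generic arc from $L_1$ to $L_2$ lifts to a loop meeting $N$ an odd number of times. Therefore
$$h(\Sigma(L))\le b(N)=2b(S_1)+k\le c_1+\frac{c_{12}}2\le\frac c2.$$

It remains to pass to an integer slope. Two slopes at distance two cobound a once-punctured Möbius band in $T^2\times I$ [BW]. As $p$ is even, $q$ is odd. If $q\ge3$, choose $u,v$ with $pv-qu=1$ and $0<v<q$. The slope $(p-2u)/(q-2v)$ has distance two from $p/q$. Its numerator is even, and its denominator has absolute value at most $q-2$.

After at most $(q-1)/2$ such steps we reach an integer slope. Each step raises $b$ by one, and a surface with a single boundary curve of integer slope extends to a spanning surface for $\kappa$. $\square$

## 4. Unknotting tangles

For an oriented link $L$, let $\chi(L)$ denote the Euler characteristic of a taut Seifert surface. We use three known results.

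- **(A)** If $p/q>0$ is an alternating surgery slope for $\kappa$, then $p/q>2g(\kappa)$. This is the bound $p/q>2\nu^+(\kappa)$ for surgeries bounding sharp 4-manifolds [Mc, Chapter 2], together with the equality $\nu^+=g$ for L-space knots.
- **(B)** If $\tau$ is a strong inversion of $\kappa$, there is a minimal genus Seifert surface $F$ in the exterior of $\kappa$ with $F\cap\tau F=\emptyset$ [HHS].
- **(C)** If $L_\beta$ is obtained from $L$ by coherent surgery along a band $\beta$, and $\chi(L_\beta)\ge\chi(L)+1$, then $L$ has a taut Seifert surface containing $\beta$ [HS].

Let $L$, $B$ and $a$ be as in Theorem 1.4. By the Montesinos trick, the double branched cover of the tangle outside $B$ is the exterior $M$ of a strongly invertible knot $\kappa$, and $\Sigma(L)=S^3_{p/q}(\kappa)$. Here $q$ is the distance of the replacement. After reflecting if necessary, assume that $p>0$.

Set $n=2g(\kappa)-1$. By (A), we have $p>n$. The surface $F$ from (B) misses the fixed set of $\tau$ and projects to an embedded surface in $S^3\setminus L$. We also call this surface $F$.

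*Proof of Theorem 1.4(1).* Choose a taut Seifert surface $S$ and a position of $a$ minimizing the number $t$ of points in which $a$ meets the interior of $S$.

We may assume that $S\cap B$ consists of $t$ meridian disks of $a$ and two half-disks along the strands of $L\cap B$. Thus $S\cap\partial B$ consists of $t$ circles and two arcs $\gamma_1,\gamma_2$. Make these, and $\partial F$, geodesic in a flat metric on the pillowcase $\partial B$.

Subject to these choices, minimize the number of closed curves in $F\cap S$. As before, none bounds a disk in $F$. Otherwise we could compress $S$ and discard any closed component, obtaining a taut surface with fewer curves and no larger value of $t$.

The preimage of $S$ separates $\Sigma(L)$ into two copies of $S^3\setminus S$. It cuts $\partial M$ into $2t+2$ annuli, lying alternately in the two copies, and $\partial F$ crosses each annulus $p$ times. Label each corner by its annulus. Consecutive corners of a face have labels of the same parity, so the count of Lemma 2.1 gives at least $p-n>0$ Scharlemann cycles.

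Let $f$ be one of them. Its corners cross a single annulus $A$ of $\partial B$ cut along $S$, all in the same direction. Suppose that $t\ge1$. There are two cases.

*Case 1: $A$ lies between two meridian disks.* Along each edge, $f$ stays on one side of the oriented surface $S$. Hence both ends of $A$ lie on the same side of $S$. Replace the two disks by $A$ and compress along $f$. By Lemma 2.2, the result is a taut Seifert surface. It meets $a$ in $t-2$ interior points, a contradiction.

*Case 2: $A$ lies between a meridian disk $D$ and one of the arcs, say $\gamma_1$.* One boundary circle of $A$ is $\partial D$. The other consists of two copies of $\gamma_1$, one on each side of $S$.

All corners of $f$ meet $\partial D$ on the same side of $S$. Every edge of $f$ joins $\partial D$ to $\gamma_1$ and preserves sides. So all corners end on the same copy of $\gamma_1$.

Remove $D$ and the half-disk at $\gamma_1$ from $S$. Attach $A$ along $\partial D$ and along this copy of $\gamma_1$. The other copy becomes part of the boundary. This gives an oriented surface of Euler characteristic $\chi(S)-2$. Its boundary is obtained from $L$ by an isotopy across the half-disk. Carry the end of $a$ along with this isotopy, keeping it inside $B$. Then $a$ meets the interior of the new surface in $t-1$ points.

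Now compress along $f$. As in Lemma 2.2, the core of $A$ crosses $\partial f$ always with the same sign, so $\partial f$ is non-separating. We obtain a taut Seifert surface meeting $a$ in $t-1$ interior points, again a contradiction.

Therefore $t=0$. $\square$

*Proof of Theorem 1.4(2).* Keep the position from part (1). Lemma 2.1 shows that at least $p-n$ faces of $F$ are disks. The corners of each run in a single direction between $\gamma_1$ and $\gamma_2$.

Let $p_1/q_1$ and $p_2/q_2$ be the Farey parents of $p/q$, so that $p=p_1+p_2$. Since $q\ge2$, both are finite and at least $\lfloor p/q\rfloor$. By (A),
$$p_1,p_2\ge2g(\kappa)>n.$$
These slopes correspond to two band surgeries along $a$ whose framings differ by a half-twist. Exactly one is coherent. Say that it has slope $p_1/q_1$, and call its band $\beta$.

The two geodesic arcs of slope $p_1/q_1$ on $\partial B$ form a square with $\gamma_1$ and $\gamma_2$. We may take $\beta$ to be a disk in $B$ spanning this square. Then
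$$S_\beta=(S\setminus \operatorname{int}B)\cup\beta$$
is a Seifert surface for $L_\beta$, with Euler characteristic $\chi(L)-1$.

Each of the two arcs meets $\partial F$ in $p_1$ points. The boundary of a face changes sides of $S_\beta$ exactly at these points. So each face contains an even number of them, and at most $p_1$ faces contain any. Since
$$p-n=p_1+(p_2-n)>p_1,$$
some disk face $f$ contains none.

The corners of $f$ therefore lie in one of the two disks into which the square cuts $\partial B$. Push $\beta$ onto that disk. Then $f$ meets $S_\beta$ exactly in $\partial f$, and $\partial f$ runs over $\beta$ always in the same direction. In particular, $\partial f$ is non-zero in $H_1(S_\beta)$.

Compressing along $f$ thus creates no closed component, and gives
$$\chi(L_\beta)\ge\chi(L)+1.$$
By (C), some taut Seifert surface for $L$ contains $\beta$, and hence contains $a$. $\square$

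**Remark 4.1.** Orientability is used in Case 2 to put every corner on the same copy of $\gamma_1$. For a non-orientable checkerboard surface the corners may use both copies, and the modification is not available. This is the first point at which the argument stops short of a classification of unknotting arcs.

## References

[Ba] K. L. Baker, *Small genus knots in lens spaces have small bridge number*, Algebr. Geom. Topol. 6 (2006).

[BKM] K. L. Baker, M. Kegel and D. McCoy, *The search for alternating surgeries*, arXiv:2409.09842.

[BL] K. L. Baker and J. Luecke, *Asymmetric L-space knots*, Geom. Topol. 24 (2020).

[BT] K. L. Baker and S. A. Taylor, *Dehn filling and the Thurston norm*, J. Differential Geom. 112 (2019).

[BW] G. E. Bredon and J. W. Wood, *Non-orientable surfaces in orientable 3-manifolds*, Invent. Math. 7 (1969).

[CG] D. Calegari and C. Gordon, *Knots with small rational genus*, Comment. Math. Helv. 88 (2013).

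[Ch] L. Chen, *Spectral gap of scl in free products*, Proc. Amer. Math. Soc. 146 (2018).

[DH] A. J. Duncan and J. Howie, *The genus problem for one-relator products of locally indicable groups*, Math. Z. 208 (1991).

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds II*, J. Differential Geom. 26 (1987).

[Gr] J. E. Greene, *Alternating links and definite surfaces*, Duke Math. J. 166 (2017).

[HHS] M. Hirasawa, R. Hiura and M. Sakuma, *Invariant Seifert surfaces for strongly invertible knots*, in Essays in Geometry, EMS Press (2023).

[HS] M. Hirasawa and K. Shimokawa, *Dehn surgeries on strongly invertible knots which yield lens spaces*, Proc. Amer. Math. Soc. 128 (2000).

[Mc] D. McCoy, *Alternating surgeries*, PhD thesis, University of Glasgow (2016), arXiv:1606.05564.

[OS] P. Ozsváth and Z. Szabó, *Knot Floer homology and rational surgeries*, Algebr. Geom. Topol. 11 (2011).

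[OS2] P. Ozsváth and Z. Szabó, *On the Heegaard Floer homology of branched double-covers*, Adv. Math. 194 (2005).

[Sc] M. Scharlemann, *Sutured manifolds and generalized Thurston norms*, J. Differential Geom. 29 (1989).

[ST] M. Scharlemann and A. Thompson, *Link genus and the Conway moves*, Comment. Math. Helv. 64 (1989).
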